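\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Fluid--plate traveling waves]{Traveling waves for a three-dimensional fluid--plate system under a moving load of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A load moves at constant speed over a Kirchhoff plate which covers a three-dimensional layer of incompressible Navier--Stokes fluid. For every nonzero speed, and with no restriction on the size of the load or of the body force, we construct a strong solitary traveling wave in which the plate stays at a positive distance from the bottom. The plate need not be damped. The doubly periodic problem is solvable for all data if and only if the speed is nonzero and the direction of motion is irrational.
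\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting of the problem}
We consider a layer of viscous fluid lying between a rigid horizontal plane and an elastic plate. Points are written $(x,y)$ with $x=(x_1,x_2)\in\R^2$ and $y>0$, and vector fields are written $u=(u',u_3)$ with $u'=(u_1,u_2)$. The depth at rest is $1$ and the plate moves vertically, with displacement $\eta$. We set
\[
h=1+\eta,\qquad \Omega_h=\{(x,y)\mid 0<y<h(x)\},\qquad \nn=(-\nabla h,1).
\]
A load $g$ acts on the plate and a force $f$ acts on the fluid. Both are translated in the direction $e_1$ at speed $c$. The equations of motion are
\begin{equation}\label{evol}
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\dv\sigma(u,p)=f(x-cte_1,y),\quad \dv u=0\quad\text{in }\Omega_{h(t)},\\
&u=0\ \text{ on }\{y=0\},\qquad u=\partial_t\eta\,e_3\ \text{ on }\{y=h\},\\
&\rho\partial_t^2\eta+\alpha\Delta^2\eta-\beta\Delta\eta-\gamma\Delta\partial_t\eta+\kappa\eta
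=-\big(\sigma(u,p)|_{y=h}\,\nn\big)\cdot e_3+g(x-cte_1),
\end{aligned}
\end{equation}
where $\sigma(u,p)=\nu(\nabla u+\nabla u^T)-pI$. The hydrostatic part has been removed from the pressure $p$, so that gravity appears only through the term $\kappa\eta$. The viscosity $\nu$, the rigidity $\alpha$, the gravity $\kappa$, the plate density $\rho$, the damping $\gamma$ and the tension $\beta$ satisfy
\begin{equation}\label{param}
\nu,\alpha,\kappa>0,\qquad \rho,\gamma\geq0,\qquad \beta>-2\sqrt{\alpha\kappa}.
\end{equation}
A traveling wave is a solution which depends on $(x,t)$ only through $x-cte_1$. Its profile solves
\begin{equation}\label{main}
\begin{aligned}
&(u-ce_1)\cdot\nabla u-\nu\Delta u+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega_h,\\
&u=0\ \text{ on }\{y=0\},\qquad u=-c\,\partial_1\eta\,e_3\ \text{ on }\{y=h\},\\
&L_c\eta=-\big(\sigma(u,p)|_{y=h}\,\nn\big)\cdot e_3+g,
\end{aligned}
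\end{equation}
with
\[
L_0=\alpha\Delta^2-\beta\Delta+\kappa,\qquad L_c=L_0+\rho c^2\partial_1^2+\gamma c\,\Delta\partial_1 .
\]
This is the viscous version of the classical problem of a load moving on a floating plate \cite{SHKL}; see \cite{ALSR} for a lubrication model. We ask whether \eqref{main} has a solution with $\inf h>0$ for all $f$ and $g$, as the steady Navier--Stokes equations do in a fixed container.

The rigorous theory of viscous traveling surface waves begins with Leoni and Tice \cite{LT}, who constructed solitary waves of the free boundary Navier--Stokes equations for small forcing. Two methods have since produced large waves. The first is a perturbation of large static states. Banihashemi and Nguyen \cite{BN} obtain in this way periodic Navier--Stokes waves, when the speed is small and the static surface does not reach the bottom; they list the existence of large solitary waves as open. The second is global continuation, carried out for periodic Darcy waves in \cite{Ng,NS} and for roll waves on an incline in \cite{AW}. It leads to an alternative: a branch of forced waves may blow up or approach the bottom before a prescribed amplitude of the forcing is attained. These works concern surfaces without bending rigidity. For elastic boundaries, steady solutions \cite{Gr} and time-periodic solutions \cite{Ca2,CK,MS,Mi} have been obtained under smallness conditions on the data.

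The main obstruction to large data is contact with the bottom. For a two-dimensional fluid, Grandmont and Hillairet \cite{GH} excluded contact in finite time for a damped beam, and Liu \cite{Liu} has removed the damping. In three dimensions, the no-contact theorems of Bukal, Kukavica, Li and Muha assume either additional regularity of the solution \cite{BKLM1} or a bound on the initial energy in terms of the mean depth \cite{BKLM2}.

We show here that \eqref{main} is solvable for every $c\neq0$ and for data of any size. In particular a load which, at rest, would press the plate onto the bottom is carried by the fluid as soon as it moves. To our knowledge, no existence theorem covering all amplitudes was available for Navier--Stokes traveling waves with a free or elastic surface. The assumption $\alpha>0$ is essential in our proof, so the capillary problem of \cite{LT,BN} is not covered. We make no claim about uniqueness, or about contact for general solutions of \eqref{evol}.

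Several of our tools come from earlier work. The test functions of Section \ref{s:test} have the cubic profile used in \cite{GH}, and the first of them is the three-dimensional form of the distance multiplier of that paper. This multiplier corresponds to the entropy of Bernis and Friedman \cite{BF} for thin-film equations, who also deduce positivity from the integrability of a negative power of the height. The control of low frequencies by the horizontal flux is an observation of \cite{LT}.

\subsection{Main results}
Theorem \ref{t:sol} is our principal result. Let $c\neq0$, $g\in L^{3/2}\cap L^2(\R^2)$, and let $(1+y)f$ and $\partial_yf$ be square integrable. Then \eqref{main} has a strong solution such that $\eta$ tends to zero at infinity and $h\geq m>0$, where $m$ depends on the data only through their norms. The condition $c\neq0$ cannot be dropped (Proposition \ref{p:rest}). Theorem \ref{t:per} treats data which are periodic with respect to a lattice $\Lambda$. The problem is then solvable for all data exactly when $c\neq0$ and no nonzero vector of $\Lambda$ is parallel to $e_1$.

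Section 2 introduces the periodic problems on which we work and explains the argument on a reduced model. Section 3 contains the a priori estimates, including the lower bound on the depth. In Section 4 we solve the periodic problems by a degree argument and let the periods tend to infinity. Two lemmas on nonnegative functions and the regularity of weak solutions are proved in the appendix.

\section{Plan of the paper}
\subsection{Periodic problems and function spaces}
Let $\T=\R^2/\Lambda$, where $\Lambda$ is a lattice. Functions on $\T$ are identified with periodic functions on $\R^2$, and $\Omega_h$ is regarded as a subset of $\T\times\R_+$. We write $v=\sum_kv_ke^{ik\cdot x}$, where $k$ runs over the dual lattice, and
\[
\nm{v}_{H^s}^2=|\T|\sum_k\jp{k}^{2s}|v_k|^2,\qquad \jp{k}=(1+|k|^2)^{1/2}.
\]
The subspace of functions with zero mean is $H^s_\sharp$. The symbol $\nm{\cdot}_r$ denotes the norm of $L^r(\T)$ for functions of $x$, and that of $L^r(\Omega_h)$ for functions of $(x,y)$. By \eqref{param} there is $a_0>0$ such that
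\begin{equation}\label{symbol}
\alpha|k|^4+\beta|k|^2+\kappa\geq a_0\jp{k}^4\qquad\text{for all }k\in\R^2 .
\end{equation}
For $\omega=\T$ or $\omega=\R^2$, the data belong to the space $\mathcal D(\omega)$ with norm
\[
\nm{(f,g)}_{\mathcal D(\omega)}=\nm{(1+y)f}_{L^2(\omega\times\R_+)}+\nm{\partial_yf}_{L^2(\omega\times\R_+)}+\nm{g}_{L^{3/2}(\omega)}+\nm{g}_{L^2(\omega)}.
\]
This norm controls $\sup_y|f(\cdot,y)|$ in $L^2(\omega)$. For a positive $h\in H^3(\T)$ we set
\[
V_h=\{\varphi\in H^1(\Omega_h)^3\mid \dv\varphi=0,\ \varphi=0\text{ on }\{y=0\},\ \varphi'=0\text{ on }\{y=h\}\},
\]
and $\tr\varphi=\varphi_3(\cdot,h(\cdot))\in H^{1/2}_\sharp$ for $\varphi\in V_h$.

\begin{defi}
A weak solution of \eqref{main} on $\T$ is a pair $(u,\eta)$ such that $\eta\in H^3_\sharp$, $\min h>0$, $u\in V_h$, $\tr u=-c\,\partial_1\eta$, and
\begin{equation}\label{weak}
\nu\int_{\Omega_h}\nabla u:\nabla\varphi+\int_{\Omega_h}\big((u-ce_1)\cdot\nabla u\big)\cdot\varphi+\langle L_c\eta,\tr\varphi\rangle
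=\int_{\Omega_h}f\cdot\varphi+\int_\T g\tr\varphi
\end{equation}
for every $\varphi\in V_h$ with $\tr\varphi\in H^1(\T)$.
\end{defi}

Let us compare this with \eqref{main}. If $u\in V_h\cap H^2(\Omega_h)$, differentiation of $u'(x,h(x))=0$ gives $\partial_yu\cdot\nn=\dv u=0$ on $\{y=h\}$, an identity which is standard for this coupling \cite{CDEG}. Hence
\begin{equation}\label{stress}
\big(\sigma(u,p)\nn\big)\cdot e_3=\nu\nabla u_3\cdot\nn-p\qquad\text{on }\{y=h\}.
\end{equation}
By Green's formula, a solution of \eqref{main} in $H^2(\Omega_h)\times H^1(\Omega_h)\times H^4_\sharp$ with $\min h>0$ is therefore a weak solution.

Solitary waves will be limits of solutions on the tori
\[
\T_n=(\R/n^{11}\Z)\times(\R/n^{10}\Z),\qquad n\geq1 .
\]
These proportions make the Fourier modes on both coordinate axes negligible as $n\to\infty$. Since $\T_n$ is a union of unit squares, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^3\cap L^4$ on $\T_n$, and $H^1\subset L^4$ on $\T_n\times(0,1)$, have norms bounded independently of $n$.

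\subsection{Reference configuration}\label{s:ref}
Let $S=\T\times(0,1)$, with vertical variable $s$. Let $V$ be the space $V_h$ for $h\equiv1$, and $V^0=\{v\in V\mid\tr v=0\}$. We transport vector fields by the Piola transform, as is done for a beam in \cite[Section 2.2]{Ca1}:
\[
J_hv=\Big(\frac{v'}{h},\ v_3+s\,\frac{\nabla h\cdot v'}{h}\Big),\qquad (P_hv)(x,y)=(J_hv)\Big(x,\frac{y}{h(x)}\Big).
\]
A direct computation gives $\dv P_hv=h^{-1}(\dv v)(x,y/h)$. The gradient of $J_hv$ contains $\nabla^2h$ only in products with $v\in L^4(S)$. Thus $P_h$ is an isomorphism from $V$ onto $V_h$ which preserves $\tr$. The norms of $P_h$ and $P_h^{-1}$, in $L^2$ and in $H^1$, are bounded in terms of $\min h$, $\max h$, $\nm{\nabla h}_\infty$ and $\nm{\nabla^2h}_4$, uniformly over the tori $\T_n$. Moreover $h\mapsto J_h$ is continuous from $\{h\in W^{2,4}(\T)\mid\min h>0\}$ into $\mathcal L(H^1(S)^3)$.

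We also need a lifting. Fix $b\in C^\infty(\R)$ with $b=1$ near $0$ and $b=0$ on $[1/2,\infty)$. For $q\in H^{3/2}(\T)^2$ set
\[
\Psi(x,s)=\sum_kq_k\,b\big(\jp{k}(1-s)\big)e^{ik\cdot x},\qquad Rq=(\partial_s\Psi,-\dv_x\Psi).
\]
Then $Rq\in V$, and Plancherel's formula gives, with $C$ independent of the torus,
\begin{equation}\label{lift}
\tr Rq=-\dv q,\qquad \nm{Rq}_{H^1(S)}\leq C\nm{q}_{H^{3/2}},\qquad \nm{Rq}_{L^2(S)}\leq C\nm{q}_{H^{1/2}}.
\end{equation}
In particular $E=R\nabla(-\Delta)^{-1}:H^{1/2}_\sharp\to V$ is a bounded right inverse of $\tr$.

\subsection{The estimates on a reduced model}
This paragraph is only a guide and is not used in the proofs. In the lubrication approximation the horizontal flux $Q$ satisfies
\[
12\nu Q=-h^3\nabla(L_c\eta-g),\qquad \dv Q=c\,\partial_1h .
\]
Given a function $Z$, multiply the second equation by $Z/h^2$. With $q=h\nabla Z-2Z\nabla h$ one finds
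\[
\int(L_c\eta-g)\dv q=-12\nu c\int\frac{\partial_1Z}{h}.
\]
For constant $Z$ the right-hand side vanishes, which leads to a bound for $\nabla\eta$ in $H^2$ that does not involve $\min h$. For general $Z$ the identity then bounds $\partial_1(1/h)$ as a distribution, so that local integrability of $1/h$ propagates in the direction $e_1$. In two horizontal dimensions, $H^3$ is just enough regularity to make $1/h$ non-integrable near any zero of $h$. A contact set must therefore be a union of lines parallel to $e_1$. This is impossible for a solitary wave, and on a torus in which such lines are dense.

For \eqref{main} the same identity holds up to viscous and inertial remainders. They have to be estimated without any information on $\min h$, and with a small enough power of $\max h$, because the conservation of volume gives no control of the height of a solitary wave.

\section{A priori estimates}
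We fix $c\neq0$ and $M>0$, and treat two cases together.
\begin{itemize}
\item[(P)] $\T=\R^2/\Lambda$ is fixed and $\Lambda\cap\R e_1=\{0\}$.
\item[(S)] $\T=\T_n$ for some $n$.
\end{itemize}
A weak solution is called \emph{admissible} if its data satisfy $\nm{(f,g)}_{\mathcal D(\T)}\leq M$ and if, in case (S), $\max h\leq n^{10}$. Constants depend on $c$, $M$, the parameters \eqref{param} and, in case (P), on $\Lambda$. They depend neither on $n$ nor on the solution. For an admissible solution we write
\[
N=\nm{\nabla u}_2,\qquad X=\nm{\nabla\eta}_{H^2},\qquad \HH=\max h,\qquad Q=\int_0^hu'\,dy,\qquad w=|\nabla^2h|+\frac{|\nabla h|^2}{h}.
\]
The mean of $h$ is $1$, so $\HH\geq1$. By Lemma \ref{l:root} and the Sobolev embeddings,
\begin{equation}\label{wbound}
\nm{\nabla h}_\infty+\nm{w}_2+\nm{w}_3\leq CX .
\end{equation}

\subsection{Energy estimate}
\begin{lem}\label{l:energy}
Every admissible solution satisfies $\dv Q=c\,\partial_1\eta$, $\nm{u/h}_2\leq N$, and
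\begin{equation}\label{basic}
N\leq C\HH^{1/4},\qquad \nm{\partial_1\eta}_2\leq C\HH^{3/4},\qquad \nm{\partial_1\eta}_3\leq C\HH^{1/2},\qquad \nm{Q}_2\leq C\HH^{7/4}.
\end{equation}
\end{lem}
\begin{proof}
For $G\in H^1(\T)$ the divergence theorem gives
\begin{equation}\label{flux}
\int_\T Q\cdot\nabla G=\int_{\Omega_h}u\cdot\nabla G=\int_\T G\tr u=-c\int_\T G\,\partial_1\eta ,
\end{equation}
which is the first assertion. Since $u=0$ at $y=0$, we have $|u(x,y)|^2\leq h(x)\int_0^{h(x)}|\partial_yu|^2dy$. Therefore
\begin{equation}\label{column}
\nm{u/h}_2\leq N,\qquad |c|\,\nm{\partial_1\eta}_2\leq\HH^{1/2}N,\qquad \nm{Q}_2\leq\HH^{3/2}N .
\end{equation}
Next we use that $\tr u$ is a constant multiple of the first component of $\nn$:
\[
\int_{\Omega_h}\partial_1\big(|u_3|u_3\big)=-\int_\T|\tr u|\,(\tr u)\,\partial_1\eta=c|c|\int_\T|\partial_1\eta|^3 .
\]
It follows that
\begin{equation}\label{cubic}
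c^2\nm{\partial_1\eta}_3^3\leq2\nm{u}_2N\leq2\HH N^2 .
\end{equation}
Now take $\varphi=u$ in \eqref{weak}. The convective term vanishes because $(u-ce_1)\cdot\nn=0$ on $\{y=h\}$. The terms of even order in $L_c\eta$ are orthogonal to $\partial_1\eta$. We obtain the following identity, valid for all weak solutions on any torus and for any $c\in\R$:
\begin{equation}\label{energy}
\nu N^2+\gamma c^2\nm{\nabla\partial_1\eta}_2^2=\int_{\Omega_h}f\cdot u-c\int_\T g\,\partial_1\eta .
\end{equation}
Hardy's inequality on vertical segments gives $\nm{u/y}_2\leq2N$. With \eqref{cubic} we get
\[
\nu N^2\leq2\nm{yf}_2N+|c|\,\nm{g}_{3/2}\nm{\partial_1\eta}_3\leq CN+C\HH^{1/3}N^{2/3}.
\]
Hence $N\leq C\HH^{1/4}$. The other bounds in \eqref{basic} follow from \eqref{column} and \eqref{cubic}.
\end{proof}

\subsection{Test functions with prescribed flux}\label{s:test}
For $q\in H^2(\T)^2$ we define the functions
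\[
A_q=|\nabla q|+\frac{|q||\nabla h|}{h},\qquad B_q=|\nabla^2q|+\frac{|\nabla q||\nabla h|}{h}+\frac{|q|\,w}{h}.
\]

\begin{lem}\label{l:test}
For every admissible solution and every $q\in H^2(\T)^2$,
\begin{equation}\label{test}
\begin{aligned}
\Big|12\nu\int_\T\frac{Q\cdot q}{h^3}-\langle L_c\eta,\dv q\rangle\Big|
\leq C\Big(&N\nm{h^{1/2}B_q}_2+(1+N)\nm{h^{1/2}A_q}_2+N^2\nm{q}_\infty\\
&+N\nm{u'}_6\nm{h^{1/3}A_q}_3+\nm{\partial_1\eta}_3^2\nm{\nabla q}_3+\nm{q}_{H^1}\Big).
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Let $\chi(s)=3s^2-2s^3$, with derivative $\dot\chi$, and let $\Phi(x,y)=\chi(y/h(x))\,q(x)$. We test \eqref{weak} with $\varphi=(\partial_y\Phi,-\dv_x\Phi)$. With $s=y/h$ this field is
\[
\varphi'=\dot\chi(s)\frac qh,\qquad \varphi_3=-\chi(s)\dv q+s\dot\chi(s)\frac{q\cdot\nabla h}{h}.
\]
We have $\varphi\in V_h$, $\varphi'\in H^2(\Omega_h)$ and $\tr\varphi=-\dv q\in H^1(\T)$. Since $\nabla_xs=-s\nabla h/h$,
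\begin{equation}\label{point}
h|\varphi'|\leq C|q|,\qquad h|\nabla_x\varphi'|+|\varphi_3|\leq CA_q,\qquad h|\nabla_x^2\varphi'|+|\nabla_x\varphi_3|\leq CB_q .
\end{equation}
We shall use that $u'\in H^1_0(\Omega_h)$, that $\nm{u/h}_2\leq N$, and that a function $G(x)$ has norm $\nm{h^{1/r}G}_r$ in $L^r(\Omega_h)$.

\emph{Step 1: the viscous term.} Incompressibility gives $\partial_yu_3\,\partial_y\varphi_3=\dv_xu'\,\dv_x\varphi'$. We move all the derivatives of $u'$ onto $\varphi'$:
\[
\int_{\Omega_h}\nabla u:\nabla\varphi=-\int_{\Omega_h}u'\cdot\partial_y^2\varphi'-\int_{\Omega_h}u'\cdot\big(\Delta_x\varphi'+\nabla_x\dv_x\varphi'\big)+\int_{\Omega_h}\nabla_xu_3\cdot\nabla_x\varphi_3 .
\]
As $\partial_y^2\varphi'=-12q/h^3$, the first term on the right equals $12\int_\T Q\cdot q/h^3$. By \eqref{point} the other two are bounded by $CN\nm{h^{1/2}B_q}_2$.

\emph{Step 2: the linear transport term.} In the same way,
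\[
\Big|\int_{\Omega_h}\partial_1u\cdot\varphi\Big|=\Big|-\int_{\Omega_h}u'\cdot\partial_1\varphi'+\int_{\Omega_h}\partial_1u_3\,\varphi_3\Big|\leq CN\nm{h^{1/2}A_q}_2 .
\]

\emph{Step 3: the convective term.} We write
\[
(u\cdot\nabla u)\cdot\varphi=\big(u\cdot\nabla u'-u_3\nabla_xu_3\big)\cdot\varphi'+(u'\cdot\nabla_xu_3)\,\varphi_3+\tfrac12\,\varphi\cdot\nabla(u_3^2).
\]
This decomposition avoids a Sobolev inequality for $u_3$, which does not vanish on the plate. The integral of the first term is bounded by $C\nm{q}_\infty\nm{u/h}_2N\leq CN^2\nm{q}_\infty$. That of the second is bounded by $CN\nm{u'}_6\nm{h^{1/3}A_q}_3$. Since $\dv\varphi=0$, that of the third equals
\[
\frac12\int_\T(\tr u)^2\tr\varphi=-\frac{c^2}2\int_\T(\partial_1\eta)^2\dv q,
\]
which is bounded by $C\nm{\partial_1\eta}_3^2\nm{\nabla q}_3$.

\emph{Step 4: the data.} We have $\int_0^h|\varphi'|\,dy\leq C|q|$. The right-hand side of \eqref{weak} is therefore bounded by
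\[
C\big\|\sup\nolimits_y|f|\big\|_2\nm{q}_2+C\nm{f}_2\nm{h^{1/2}A_q}_2+\nm{g}_2\nm{\dv q}_2 .
\]
Adding the four contributions gives \eqref{test}.
\end{proof}

We apply the lemma to $q=h^3\nabla(Z/h^2)=h\nabla Z-2Z\nabla h$ with $Z\in C^\infty(\T)$. For this choice \eqref{flux} gives
\begin{equation}\label{entropy}
\int_\T\frac{Q\cdot q}{h^3}=-c\int_\T\frac{Z\,\partial_1h}{h^2}=-c\int_\T\frac{\partial_1Z}{h}.
\end{equation}

\subsection{Upper bounds}
\begin{lem}\label{l:X}
Every admissible solution satisfies $X\leq C\HH^{11/6}$ in case {\rm(P)}, and $X\leq C\HH$ in case {\rm(S)}.
\end{lem}
\begin{proof}
Take $Z=-1/2$. Then $q=\nabla\eta$ and the integral \eqref{entropy} vanishes. The damping term is orthogonal to $\Delta\eta$, and $\nm{\nabla\partial_1\eta}_2^2\leq\nm{\partial_1\eta}_2X$. By \eqref{symbol} and \eqref{basic},
\[
-\langle L_c\eta,\Delta\eta\rangle\geq a_0X^2-\rho c^2\nm{\nabla\partial_1\eta}_2^2\geq a_0X^2-C\HH^{3/4}X .
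\]
For this $q$ we have $A_q=w$ and $B_q\leq|\nabla^3h|+2w|\nabla h|/h$. As $|\nabla h|^2/h\leq w$, it follows that $hB_q^2\leq2h|\nabla^3h|^2+8w^3$. Hence \eqref{wbound} yields
\[
\nm{h^{1/2}B_q}_2\leq C\big(\HH^{1/2}X+X^{3/2}\big),\qquad \nm{h^{1/2}A_q}_2\leq C\HH^{1/2}X,\qquad \nm{h^{1/3}A_q}_3\leq C\HH^{1/3}X .
\]
We also have $\nm{q}_\infty+\nm{\nabla q}_3+\nm{q}_{H^1}\leq CX$. Inserting these bounds and \eqref{basic} into \eqref{test}, and using $\HH\geq1$, we find
\[
X^2\leq C\big(\HH X+\HH^{1/4}X^{3/2}+\HH^{7/12}\nm{u'}_6X\big).
\]
By Young's inequality,
\begin{equation}\label{Xbound}
X\leq C\big(\HH+\HH^{7/12}\nm{u'}_6\big).
\end{equation}
Extend $u'$ by zero to $\T\times\R$. In case (P) the Sobolev inequality gives
\begin{equation}\label{L6P}
\nm{u'}_6\leq C(N+\nm{u'}_2)\leq C\HH N\leq C\HH^{5/4}.
\end{equation}
In case (S) we tile $\T_n\times\R$ by cubes of side $n^{10}$ and sum the rescaled Sobolev inequalities on these cubes. Since $\HH\leq n^{10}$,
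\begin{equation}\label{L6S}
\nm{u'}_6\leq C\big(N+n^{-10}\nm{u'}_2\big)\leq C\big(1+n^{-10}\HH\big)N\leq C\HH^{1/4}.
\end{equation}
The lemma follows from \eqref{Xbound}--\eqref{L6S}.
\end{proof}

\begin{thm}\label{t:upper}
There exist $C_0$ and $n_0$ such that every admissible solution, with $n\geq n_0$ in case {\rm(S)}, satisfies
\begin{equation}\label{upper}
\HH+X+N+\nm{u'}_6\leq C_0 .
\end{equation}
In case {\rm(S)} it also satisfies
\begin{equation}\label{low}
\sum_{|k|\leq\delta}|\eta_k|\leq C\big(n^{-1/2}+\delta^{1/11}\big)\qquad\text{for }0<\delta\leq1 .
\end{equation}
\end{thm}
\begin{proof}
In view of \eqref{basic}, Lemma \ref{l:X}, \eqref{L6P} and \eqref{L6S}, estimate \eqref{upper} follows from a bound on $\HH$.

\emph{Case {\rm(P)}.} Since $h$ is positive with mean $1$, we have $|\eta_k|\leq1$. For $r\geq1$ we use this bound for $|k|\leq r$ and the Cauchy--Schwarz inequality for $|k|>r$. This gives $\HH\leq C(r^2+r^{-2}X)$. Choosing $r^4=1+X$ and using Lemma \ref{l:X}, we get
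\[
\HH\leq C(1+X)^{1/2}\leq C\HH^{11/12},
\]
so $\HH\leq C$.

\emph{Case {\rm(S)}.} Here $|\T|=n^{21}$, $k_1\in2\pi n^{-11}\Z$ and $k_2\in2\pi n^{-10}\Z$. The modes with $k_1=0$ satisfy
\begin{equation}\label{axis}
\sum_{k_1=0}|\eta_k|\leq X\Big(n^{-21}\sum_{k_2\neq0}|k_2|^{-2}\Big)^{1/2}\leq Cn^{-1/2}X\leq Cn^{-1/2}\HH .
\end{equation}
For $k_1\neq0$ we introduce the weight
\[
W(k)=\big(k_1^2\big)^{4/11}\big(|k|^2\jp{k}^4\big)^{6/11}\Big(\frac{k_1^2}{|k|^2}\Big)^{1/11}=|k_1|^{10/11}|k|^{10/11}\jp{k}^{24/11}.
\]
The identity $\dv Q=c\,\partial_1\eta$ implies $|c|\,|k_1||\eta_k|\leq|k||Q_k|$. By H\"older's inequality, \eqref{basic} and Lemma \ref{l:X},
\begin{equation}\label{weighted}
\Big(|\T|\sum_{k_1\neq0}W(k)|\eta_k|^2\Big)^{1/2}\leq C\nm{\partial_1\eta}_2^{4/11}X^{6/11}\nm{Q}_2^{1/11}\leq C\HH^{\frac3{11}+\frac6{11}+\frac7{44}}=C\HH^{43/44}.
\end{equation}
It remains to sum $1/W$. On the axis $k_2=0$,
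\[
n^{-21}\sum_{k_1\neq0}\frac1{W(k_1,0)}\leq n^{-21}\sum_{k_1\neq0}|k_1|^{-20/11}\leq\frac Cn .
\]
Off the axes we have $W(k)\geq\psi(|k_1|)\psi(|k_2|)$, where $\psi(t)=t^{10/11}\jp{t}$ is increasing. Comparing sums with integrals, we obtain for $0<\delta\leq\infty$
\[
n^{-21}\sum_{k_1k_2\neq0,\ |k|\leq\delta}\frac1{W(k)}\leq\Big(\frac1\pi\int_0^\delta\frac{dt}{\psi(t)}\Big)^2\leq C\min(1,\delta)^{2/11}.
\]
These two bounds, \eqref{axis}, \eqref{weighted} and the Cauchy--Schwarz inequality give
\begin{equation}\label{wiener}
\sum_{|k|\leq\delta}|\eta_k|\leq Cn^{-1/2}\HH+C\min(1,\delta)^{1/11}\HH^{43/44}.
\end{equation}
With $\delta=\infty$ we get $\HH\leq1+Cn^{-1/2}\HH+C\HH^{43/44}$. Hence $\HH\leq C$ as soon as $Cn^{-1/2}\leq1/2$, and \eqref{low} then follows from \eqref{wiener}.
\end{proof}

\subsection{Distance to the bottom}
From now on $n\geq n_0$ in case (S).

\begin{lem}\label{l:transport}
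For every $\zeta\in C_c^\infty(\R^2)$ there is a constant $C_\zeta$ such that all admissible solutions satisfy
\[
\Big|\int_{\R^2}\frac{\partial_1\zeta}{h}\Big|\leq C_\zeta .
\]
\end{lem}
\begin{proof}
Let $Z$ be the sum of the translates of $\zeta$ by the lattice of periods, so that $\int_\T\partial_1Z/h=\int_{\R^2}\partial_1\zeta/h$. The norm of $Z$ in $W^{3,\infty}$ and the measure of its support in $\T$ are bounded by a constant $C_\zeta$. In case (S) this constant is independent of $n$, because the lattice is contained in $\Z^2$.

Let $q=h\nabla Z-2Z\nabla h$. It vanishes outside the support of $Z$, and
\[
|\nabla^jq|\leq C_\zeta\big(h+|\nabla h|+\dots+|\nabla^{j+1}h|\big),\qquad j=0,1,2 .
\]
By \eqref{upper} and \eqref{wbound}, $h$ and $\nabla h$ are uniformly bounded. Using $|\nabla h|^2/h\leq w$ as in Lemma \ref{l:X}, we obtain
\[
A_q\leq C_\zeta(1+w),\qquad hB_q^2\leq C_\zeta\big(1+w^3+|\nabla^3h|^2\big).
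\]
The right-hand side of \eqref{test} is thus at most $C_\zeta$. Moreover
\[
|\langle L_c\eta,\dv q\rangle|=|\langle L_c\nabla\eta,q\rangle|\leq CX\nm{q}_{H^2}\leq C_\zeta .
\]
We conclude by \eqref{test} and \eqref{entropy}, since $c\neq0$.
\end{proof}

We denote by $C_0(\R^2)$ the space of continuous functions which tend to zero at infinity.

\begin{lem}\label{l:limit}
Let $(u_j,\eta_j)$ be admissible solutions, either all in case {\rm(P)}, or on tori $\T_{n_j}$ with $n_j\to\infty$. Then a subsequence of $(\eta_j)$ converges locally uniformly on $\R^2$ to a function $\eta$ such that $1+\eta>0$ everywhere. In case {\rm(S)}, $\eta\in C_0(\R^2)$.
\end{lem}
\begin{proof}
By \eqref{upper} the sequence is bounded in $H^3_{\rm loc}(\R^2)$. After extraction, $h_j=1+\eta_j$ converges locally uniformly to a nonnegative function $h=1+\eta\in H^3_{\rm loc}(\R^2)$.

\emph{Step 1: the zero set of $h$ is a union of lines parallel to $e_1$.} Let $h(x_0)>0$ and $t\in\R$. Choose a nonnegative $\theta\in C_c^\infty(\{h>0\})$ equal to $1$ near $x_0$, and set
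\[
\zeta(x)=\int_0^t\theta(x-re_1)\,dr,\qquad\text{so that}\qquad \partial_1\zeta=\theta-\theta(\cdot-te_1).
\]
By Fatou's lemma and Lemma \ref{l:transport},
\[
\int_{\R^2}\frac{\theta(\cdot-te_1)}{h}\leq\liminf_{j\to\infty}\int_{\R^2}\frac{\theta(\cdot-te_1)}{h_j}\leq\int_{\R^2}\frac{\theta}{h}+C_\zeta<\infty .
\]
So $1/h$ is integrable near $x_0+te_1$, and Lemma \ref{l:zero} shows that $h(x_0+te_1)>0$.

\emph{Step 2: case {\rm(P)}.} Since $\Lambda\cap\R e_1=\{0\}$, every line parallel to $e_1$ is dense in $\T$. If $h$ had a zero, it would vanish identically. This is impossible because its mean is $1$.

\emph{Step 3: case {\rm(S)}.} Fix $\delta\in(0,1]$ and let $\eta_j^\delta$ be the part of $\eta_j$ with frequencies $|k|>\delta$. Its norm in $H^3(\T_{n_j})$ is at most $C/\delta$. Along a further subsequence it converges locally uniformly to some $\eta^\delta$. By weak lower semicontinuity on each ball, $\eta^\delta\in H^3(\R^2)\subset C_0(\R^2)$. By \eqref{low}, $|\eta-\eta^\delta|\leq C\delta^{1/11}$ on $\R^2$. As $\delta$ is arbitrary, $\eta\in C_0(\R^2)$. The zero set of $h$ is then bounded, hence empty by Step 1.
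\end{proof}

\begin{thm}\label{t:lower}
There exist $m\in(0,1]$ and $n_1\geq n_0$ such that every admissible solution, with $n\geq n_1$ in case {\rm(S)}, satisfies $\min h\geq m$.
\end{thm}
\begin{proof}
Otherwise there are admissible solutions with $\min h_j\to0$, and with $n_j\to\infty$ in case (S). Admissibility is preserved when a solution and its data are translated in $x$. We may thus assume that $h_j(0)\to0$, which contradicts Lemma \ref{l:limit}.
\end{proof}

\section{Existence for the coupled system}
\subsection{Fixed point procedure}
We keep the setting of Section 3 and fix $n_2\geq n_1$ with $n_2^{10}\geq C_0+1$.

\begin{thm}\label{t:weak}
Assume {\rm(P)}, or {\rm(S)} with $n\geq n_2$. For all data with $\nm{(f,g)}_{\mathcal D(\T)}\leq M$, system \eqref{main} has an admissible weak solution.
\end{thm}
\begin{proof}
The torus is fixed in this proof. By Theorems \ref{t:upper} and \ref{t:lower} and Section \ref{s:ref}, there is a number $K_\T>0$ such that $\nm{P_h^{-1}u}_{H^1(S)}+\nm{\eta}_{H^3}<K_\T$ for all admissible solutions. The set
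\[
\mathcal O=\big\{(v,\eta)\in V\times H^3_\sharp\ \big|\ \nm{v}_{H^1(S)}+\nm{\eta}_{H^3}<K_\T,\ \ m/2<1+\eta<C_0+1\text{ on }\T\big\}
\]
is bounded, open, and contains $0$.

\emph{Step 1: definition of the map.} Let $\tau,\lambda\in[0,1]$ and $(v,\eta)\in\overline{\mathcal O}$, and put $h=1+\eta$, $u=P_hv$. For $z,\tilde z\in V$ define
\[
a_h(z,\tilde z)=\nu\int_{\Omega_h}\nabla P_hz:\nabla P_h\tilde z,\qquad
\langle F,z\rangle=\int_{\Omega_h}\big(\lambda f-\tau(u-\tau ce_1)\cdot\nabla u\big)\cdot P_hz .
\]
The form $a_h$ is bounded and coercive on $V$, uniformly on $\overline{\mathcal O}$. By the Lax--Milgram lemma there is a unique $v^*\in E(-\tau c\,\partial_1\eta)+V^0$ such that
\begin{equation}\label{vstar}
a_h(v^*,z)=\langle F,z\rangle\qquad\text{for all }z\in V^0 .
\end{equation}
By \eqref{symbol}, $L_0$ is an isomorphism from $H^3_\sharp$ onto $H^{-1}_\sharp$. We can thus define $\eta^*\in H^3_\sharp$ by
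\begin{equation}\label{etastar}
\langle L_0\eta^*,\xi\rangle=\int_\T\big(\lambda g-(L_{\tau c}-L_0)\eta\big)\xi+\langle F,E\xi\rangle-a_h(v^*,E\xi)\qquad\text{for all }\xi\in H^1_\sharp .
\end{equation}
We set $\mathcal F_{\tau,\lambda}(v,\eta)=(v^*,\eta^*)$.

Every $\varphi\in V_h$ has the form $P_h(E\tr\varphi+z)$ with $z\in V^0$. Hence $(v,\eta)$ is a fixed point if and only if $(P_hv,\eta)$ is a weak solution of the problem with speed $\tau c$, data $\lambda(f,g)$, and the second integral in \eqref{weak} multiplied by $\tau$.

\emph{Step 2: compactness.} Let $(\tau_j,\lambda_j)\to(\tau,\lambda)$, and let $(v_j,\eta_j)\in\overline{\mathcal O}$ converge weakly to $(v,\eta)$. The limit lies in $\overline{\mathcal O}$, which is closed and convex. We have $h_j\to h$ in $W^{2,4}(\T)$. On $S$, the gradient of $\Omega_h$ becomes
\[
\nabla^h=\big(\nabla_x-sh^{-1}\nabla h\,\partial_s,\ h^{-1}\partial_s\big),
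\]
and the volume element is $h\,dx\,ds$. By Section \ref{s:ref}, $a_{h_j}\to a_h$ in norm.

The fields $J_{h_j}v_j$ converge to $J_hv$ weakly in $H^1(S)$ and strongly in $L^4(S)$. So the products $(J_{h_j}v_j-\tau_jce_1)\cdot\nabla^{h_j}J_{h_j}v_j$, which are bounded in $L^{3/2}(S)$, converge weakly in this space to the corresponding expression in $(\tau,v,h)$. Since $\partial_yf\in L^2$, $f(x,sh_j(x))$ converges to $f(x,sh(x))$ in $L^2(S)$. The embedding $V\subset L^3(S)$ is compact, so $F_j\to F$ in the norm of $V'$.

We also have $\partial_1\eta_j\to\partial_1\eta$ in $H^{1/2}$. Therefore \eqref{vstar} gives $v_j^*\to v^*$ in $V$. The operator $L_{\tau c}-L_0$ has order at most three, so the right-hand side of \eqref{etastar} converges in $H^{-1}_\sharp$, and $\eta_j^*\to\eta^*$ in $H^3$. Thus $\mathcal F$ is continuous and compact on $[0,1]^2\times\overline{\mathcal O}$.

\emph{Step 3: the degree.} Consider first a fixed point of $\mathcal F_{\tau,0}$. Testing with $u=P_hv$ as in \eqref{energy} gives $u=0$. Then $\tau c\,\partial_1\eta=0$, so $L_{\tau c}\eta=L_0\eta$, and \eqref{etastar} gives $\eta=0$. Hence $\mathcal F_{\tau,0}$ has no fixed point on $\partial\mathcal O$.

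Consider next a fixed point of $\mathcal F_{1,\lambda}$ in $\overline{\mathcal O}$. It gives a weak solution of \eqref{main} with data $\lambda(f,g)$ and $\max h\leq C_0+1$. By the choice of $n_2$ this solution is admissible. It therefore satisfies $m\leq h\leq C_0$ and the strict bound defining $K_\T$, so the fixed point lies in $\mathcal O$.

Since $\mathcal F_{0,0}=0$, the homotopy invariance of the Leray--Schauder degree gives
\[
\deg(I-\mathcal F_{1,1},\mathcal O,0)=\deg(I-\mathcal F_{1,0},\mathcal O,0)=\deg(I,\mathcal O,0)=1 .
\]
So $\mathcal F_{1,1}$ has a fixed point in $\mathcal O$.
\end{proof}

\subsection{Solitary waves}
\begin{thm}\label{t:sol}
Assume \eqref{param}, and let $c\neq0$ and $M>0$. There exist $m>0$ and $K>0$ with the following property. For all $(f,g)$ with $\nm{(f,g)}_{\mathcal D(\R^2)}\leq M$, system \eqref{main}, posed for $x\in\R^2$, has a solution $(u,p,\eta)$ such that $\eta\in C_0(\R^2)$, $1+\eta\geq m$ on $\R^2$, and
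\begin{equation}\label{final}
\nm{\eta}_{L^\infty(\R^2)}+\nm{\nabla\eta}_{H^3(\R^2)}+\nm{u}_{H^2(\Omega_h)}+\nm{p-\kappa\eta}_{H^1(\Omega_h)}\leq K .
\end{equation}
The equations hold almost everywhere, and boundary values are taken in the sense of traces.
\end{thm}
\begin{proof}
Restrict $f$ and $g$ to $x\in\omega_n=(-n^{11}/2,n^{11}/2)\times(-n^{10}/2,n^{10}/2)$ and extend them periodically. The resulting data have norm at most $M$ in $\mathcal D(\T_n)$. For $n\geq n_2$ let $(u_n,\eta_n)$ be given by Theorem \ref{t:weak}. Then $m\leq h_n\leq C_0$. By Theorem \ref{t:reg} there is a pressure $p_n$ such that $(u_n,p_n,\eta_n)$ solves \eqref{main} and satisfies \eqref{final} over one period, with a constant independent of $n$.

The functions $u_n(x,sh_n(x))$ and $p_n(x,sh_n(x))-\kappa\eta_n(x)$ are then bounded in $H^2(\omega_n\times(0,1))$ and in $H^1(\omega_n\times(0,1))$ respectively. Along a subsequence they converge weakly in $H^2$ and in $H^1$ on every bounded part of $\R^2\times(0,1)$, while $\eta_n\to\eta$ weakly in $H^4_{\rm loc}$ and in $C^2_{\rm loc}$. By Lemma \ref{l:limit}, $\eta\in C_0(\R^2)$, and clearly $1+\eta\geq m$.

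Write \eqref{main} in the variables $(x,s)$. The coefficients involve at most two derivatives of $h_n$, so they converge locally uniformly. The velocities also converge locally uniformly, and the traces of their gradients and of the pressures converge weakly in $L^2_{\rm loc}$. On any bounded set the data coincide with $(f,g)$ for large $n$. We can therefore pass to the limit in every equation. Estimate \eqref{final} follows by weak lower semicontinuity.
\end{proof}

\begin{prop}\label{p:rest}
Let $c=0$, $f=0$ and $g=L_0\eta_0$, where $\eta_0\in C_c^\infty(\R^2)$ and $\min\eta_0\leq-1$. Then \eqref{main} has no solution with $\eta\in C_0(\R^2)$ and $\inf h>0$ for which the norms in \eqref{final} are finite.
\end{prop}
\begin{proof}
For such a solution $u\in H^1_0(\Omega_h)$, and the flux $Q\in L^2(\R^2)$ is divergence free. By Plancherel's formula $Q$ is orthogonal to $\nabla\eta$. Hence
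\[
\int_{\Omega_h}\nabla p\cdot u=\int_{\Omega_h}\nabla(p-\kappa\eta)\cdot u+\kappa\int_{\R^2}\nabla\eta\cdot Q=0 .
\]
Multiplying the momentum equation by $u$, we get $u=0$. So $p$ is constant, and this constant is $0$ because $p-\kappa\eta\in L^2$ and $\eta\in C_0(\R^2)$. Then $L_0(\eta-\eta_0)=0$. By \eqref{symbol}, $\eta=\eta_0$, which contradicts $\inf h>0$.
\end{proof}

\subsection{Periodic waves}
\begin{thm}\label{t:per}
Assume \eqref{param}, and let $c\in\R$ and $\T=\R^2/\Lambda$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $(f,g)\in\mathcal D(\T)$, system \eqref{main} has a solution $(u,p,\eta)\in H^2(\Omega_h)\times H^1(\Omega_h)\times H^4_\sharp$ with $\min h>0$.
\item[(ii)] $c\neq0$ and $\Lambda\cap\R e_1=\{0\}$.
\end{itemize}
\end{thm}
\begin{proof}
Theorems \ref{t:weak} and \ref{t:reg} show that (ii) implies (i). If (ii) fails, the dual lattice contains some $k\neq0$ with $ck_1=0$. Take $f=0$, $\eta_0=2\cos(k\cdot x)$ and $g=L_0\eta_0$, and suppose that a solution exists. Since $c\,\partial_1g=0$, identity \eqref{energy} gives $u=0$. Hence $c\,\partial_1\eta=0$ and $L_c\eta=L_0\eta$. Then \eqref{weak} gives $\eta=\eta_0$, so that $\min h=-1$, a contradiction.
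\end{proof}

\section{Appendix}
\subsection{Nonnegative functions}
The first lemma is a classical inequality for square roots, see \cite{LV}. We recall its short proof.

\begin{lem}\label{l:root}
Let $r\in\{2,3\}$ and let $h\in H^3(\T)$ be positive. Then $\big\||\nabla h|^2/h\big\|_r\leq C\nm{\nabla^2h}_r$, where $C$ is an absolute constant.
\end{lem}
\begin{proof}
Let $I=\int_\T|\nabla h|^{2r}h^{-r}$, which is finite. Since $h^{-r}\nabla h=-\nabla(h^{1-r})/(r-1)$, an integration by parts gives
\[
I=\frac1{r-1}\int_\T h^{1-r}\dv\big(|\nabla h|^{2r-2}\nabla h\big)\leq C\int_\T\Big(\frac{|\nabla h|^2}{h}\Big)^{r-1}|\nabla^2h|\leq CI^{1-1/r}\nm{\nabla^2h}_r .\qedhere
\]
\end{proof}

\begin{lem}\label{l:zero}
Let $h\in H^3_{\rm loc}(\R^2)$ be nonnegative with $h(x_0)=0$. Then $1/h$ is not integrable in any neighborhood of $x_0$.
\end{lem}
\begin{proof}
We may take $x_0=0$. Let $\bar h(r)$ and $\bar v(r)$ be the means of $h$ and of $v=\Delta h\in H^1_{\rm loc}$ on the circle $|x|=r$. For $0<r\leq1/2$, with constants depending on $h$,
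\[
|\bar v(r)|\leq|\bar v(1)|+\frac1{2\pi}\int_{r<|x|<1}\frac{|\nabla v|}{|x|}\,dx\leq C|\log r|^{1/2}.
\]
By the divergence theorem, $r\,\frac{d\bar h}{dr}(r)=\int_0^r\bar v(t)\,t\,dt$. Since $\bar h(0)=0$, we get $\bar h(r)\leq Cr^2|\log r|^{1/2}$. Jensen's inequality on each circle then yields, for $0<\varepsilon\leq1/2$,
\[
\int_{|x|<\varepsilon}\frac{dx}{h}\geq2\pi\int_0^\varepsilon\frac{r\,dr}{\bar h(r)}\geq\frac1C\int_0^\varepsilon\frac{dr}{r|\log r|^{1/2}}=\infty .\qedhere
\]
\end{proof}

\subsection{Steady Stokes equations and regularity}
Let $h\in C^{2,1/4}(\R^2)$ with $h\geq m>0$. For $x_0\in\R^2$, let $B_\ell$ be the disc of center $x_0$ and radius $\ell$, and let $D_\ell=\{(x,y)\mid x\in B_\ell,\ 0<y<h(x)\}$. We use the classical local regularity theory for the Stokes system \cite[Theorems IV.4.1 and IV.5.1]{Ga}, in which the lower order pressure term is removed by Ne\v cas' inequality. It takes the following form.

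Let $\ell\in\{1,2\}$ and $r\in\{3/2,2\}$. Suppose that $(u,p)\in H^1(D_{\ell+1})\times L^2(D_{\ell+1})$ solves $-\nu\Delta u+\nabla p=G\in L^r(D_{\ell+1})$ and $\dv u=0$, with $u=0$ on $\{y=0\}$ and $u=\xi e_3$ on $\{y=h\}$, where $\xi\in H^2(B_{\ell+1})$. Then
\begin{equation}\label{stokes}
\nm{u}_{W^{2,r}(D_\ell)}+\nm{\nabla p}_{L^r(D_\ell)}\leq C\big(\nm{G}_{L^r(D_{\ell+1})}+\nm{\xi}_{H^2(B_{\ell+1})}+\nm{u}_{H^1(D_{\ell+1})}\big),
\end{equation}
where $C$ depends only on $\nu$, $m$ and $\nm{h}_{C^{2,1/4}}$.

\begin{thm}\label{t:reg}
Let $(u,\eta)$ be an admissible solution, with $n\geq n_1$ in case {\rm(S)}. There is a periodic pressure $p$ such that $(u,p,\eta)$ solves \eqref{main} and
\[
\nm{\nabla\eta}_{H^3}+\nm{u}_{H^2(\Omega_h)}+\nm{p-\kappa\eta}_{H^1(\Omega_h)}\leq C,
\]
with $C$ as in Section 3.
\end{thm}
\begin{proof}
By Theorems \ref{t:upper} and \ref{t:lower} we have $m\leq h\leq C_0$ and $X+\nm{u}_{H^1}+\nm{u}_4\leq C$. The operators $P_h$ are uniformly bounded in $L^2$ and in $H^1$.

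\emph{Step 1: the boundary is of class $C^{2,1/4}$.} For smooth $q$, take $\varphi=P_hRq$ in \eqref{weak}. By \eqref{lift}, $\nm{\varphi}_{H^1}+\nm{\varphi}_4\leq C\nm{q}_{H^{3/2}}$. Hence $|\langle L_c\nabla\eta,q\rangle|\leq C\nm{q}_{H^{3/2}}$. On the other hand,
\begin{equation}\label{lot}
\nm{(L_c-L_0)\nabla\eta}_{H^{-1}}\leq CX\leq C .
\end{equation}
By \eqref{symbol}, $\nm{\nabla\eta}_{H^{5/2}}\leq C$. Since $|\T|^{-1}\sum_k\jp{k}^{-5/2}\leq C$, we deduce that $\sum_k|k|\jp{k}^{5/4}|\eta_k|\leq C$. Thus $\nm{h}_{C^{2,1/4}}\leq C$.

\emph{Step 2: the fluid.} Apply \eqref{weak} to the divergence free fields of $H^1_0(\Omega_h)^3$. The divergence maps this space onto the functions of $L^2(\Omega_h)$ with zero mean. So there is a periodic $p\in L^2(\Omega_h)$ such that
\[
-\nu\Delta u+\nabla p=G,\qquad G=f-(u-ce_1)\cdot\nabla u .
\]
We regard all functions as defined for $x\in\R^2$ and set
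\[
e(x_0)=\nm{f}_{L^2(D_3)}+\nm{\partial_1\eta}_{H^2(B_3)}+\nm{u}_{H^1(D_3)} .
\]
We have $\nm{u}_{L^6(D_3)}\leq C$, so $\nm{G}_{L^{3/2}(D_3)}\leq Ce(x_0)$. Estimate \eqref{stokes} with $\ell=2$ and $r=3/2$, and the embedding $W^{1,3/2}\subset L^3$, give $\nm{\nabla u}_{L^3(D_2)}\leq Ce(x_0)$. Hence $\nm{G}_{L^2(D_2)}\leq Ce(x_0)$, and \eqref{stokes} with $\ell=1$ and $r=2$ gives
\[
\nm{u}_{H^2(D_1)}+\nm{\nabla p}_{L^2(D_1)}\leq Ce(x_0).
\]
Squaring and integrating over $x_0\in\T$, we obtain $\nm{u}_{H^2(\Omega_h)}+\nm{\nabla p}_2\leq C$.

\emph{Step 3: the plate.} Let $p_+$ and $d_+$ be the traces of $p$ and of $\nu\nabla u_3\cdot\nn$ on $\{y=h\}$, seen as functions of $x$. By Step 2, $\nm{d_+}_2\leq C$. Green's formula in \eqref{weak} shows that $L_c\eta-g+d_+-p_+$ is orthogonal to all smooth functions with zero mean. After adding a constant to $p$, we have
\begin{equation}\label{plate}
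L_c\eta=g+p_+-d_+ .
\end{equation}
By \eqref{stress}, this is the last equation of \eqref{main}. For smooth $q$, \eqref{lift} gives
\[
\Big|\int_\T p_+\dv q\Big|=\Big|\int_{\Omega_h}\nabla p\cdot P_hRq\Big|\leq C\nm{q}_{H^{1/2}} .
\]
So the gradient of the right-hand side of \eqref{plate} is bounded in $H^{-1}$. With \eqref{lot} and \eqref{symbol} we get $\nm{\nabla\eta}_{H^3}\leq C$.

Finally, \eqref{plate} now gives $\nm{p_+-\kappa\eta}_2\leq C$. Since $\nabla(p-\kappa\eta)$ is bounded in $L^2(\Omega_h)$, integration along vertical segments bounds $p-\kappa\eta$ in $H^1(\Omega_h)$.
\end{proof}

\end{document}
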